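\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Minimal flows of unitary groups of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}{Definition}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\BH}{\mathbb{B}(\mathcal{H})}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mult}{\operatorname{Mult}}


\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
This note concerns the universal minimal flow of the unitary group $U(\M)$ of a von Neumann algebra $\M$ with separable predual. Giordano and Pestov determined this flow for injective $\M$. Without assuming injectivity,
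\begin{enumerate}
\item we prove that every minimal flow of $U(\M)$ is proximal, provided that $\M$ has no finite dimensional summand.
\item we settle the metrizability problem for these groups: the universal minimal flow is metrizable exactly when $\M$ is injective.
\item we show that for a noninjective factor, all orbits in the universal minimal flow and in the Furstenberg boundary are meagre.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In 1983, Gromov and Milman \cite{GromovMilman} discovered that the unitary group of $\ell^2$, with the strong topology, is \emph{extremely amenable}: it has a fixed point in each of its \emph{flows} (i.e., continuous actions on nonempty compact Hausdorff spaces). Giordano and Pestov \cite{GP} extended this to injective von Neumann algebras $\M$. They proved that the unitary group $U(\M)$, with the strong topology, is then the product of a compact group and an extremely amenable group. Hence its \emph{universal minimal flow}, the minimal flow which maps onto all others, is that compact group.
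\smallskip

If $\M$ is not injective, then $U(\M)$ is not amenable \cite{delaHarpe}, and so it has further minimal flows. For a large topological group, the basic problems at this point are to describe the universal minimal flow, and to decide whether it is metrizable or has a comeagre orbit (see \cite{KPT}, \cite{PestovQuestions}, \cite{MNT}, \cite{BMT}, \cite{Zucker}). To our knowledge, no description has been given for any noninjective algebra, and the last two questions have been open for infinite algebras.

Recall that a $G$-flow $X$ is \emph{proximal} if the closure of every orbit in $X \times X$ meets the diagonal. Every topological group $G$ has a universal minimal proximal flow $\Pi(G)$ \cite{GlasnerBook}. It coincides with the universal minimal flow for the group of orientation preserving homeomorphisms of the circle \cite{Pestov98} and for the homeomorphism group of the Cantor set \cite{GlasnerWeiss}. In Section 2, we show that this also happens for unitary groups, apart from the obvious compact factor.

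\begin{thm}
Let $\M$ be a von Neumann algebra with separable predual. Write $\M = \M_f \oplus \M_0$, where $\M_f$ is a product of matrix algebras and $\M_0$ has no finite dimensional summand.

Then every minimal flow of $U(\M_0)$ is proximal, and the universal minimal flow of $U(\M)$ is $U(\M_f) \times \Pi(U(\M_0))$.
\label{thm:IntroProximal}
\end{thm}

The proof uses neither finite dimensional approximation nor concentration of measure. It rests on an equivariant way of averaging unitaries, which allows us to form Ces\`aro means in the Ellis semigroup. We do not know whether these flows are strongly proximal, i.e., whether $\Pi(U(\M_0))$ is the Furstenberg boundary.
\medskip

Section 3 deals with metrizability.

\begin{thm}
Let $\M$ be a von Neumann algebra with separable predual.

Then the universal minimal flow of $U(\M)$ is metrizable if and only if $\M$ is injective.
\label{thm:IntroMetrizable}
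\end{thm}
\medskip

For a Polish group, the existence of a comeagre orbit in the universal minimal flow is a weaker condition than metrizability \cite{BMT}. In Section 4, we show that for factors it is already enough to force injectivity.

\begin{thm}
For a factor $\M$ with separable predual, the following conditions are equivalent:
\begin{enumerate}
\item $\M$ is injective.
\item The universal minimal flow of $U(\M)$ has a nonmeagre orbit.
\item The Furstenberg boundary of $U(\M)$ has a nonmeagre orbit.
\end{enumerate}
\label{thm:IntroGeneric}
\end{thm}

When $\M$ is finite, $U(\M)$ has a compatible bi-invariant metric, and questions of metrizability and of comeagre orbits are then accessible to the general theory in \cite{MNT}, \cite{BMT} and \cite{Zucker}. So the main content of the last two theorems lies in the infinite case, while Theorem \ref{thm:IntroProximal} appears to be new even for free group factors. We also obtain versions of the first and third theorems for multiplier algebras of stable C*-algebras.

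\section{Proximal flows}

In this section, we give a criterion for all minimal flows of a topological group to be proximal, and then verify it for unitary groups. See \cite{GlasnerBook} for the facts about Ellis semigroups that are used below.

Let $G$ be a topological group. Denote by $\widehat{G}$ its completion in the right uniformity, whose basic entourages are the sets $\{ (g,h) : gh^{-1} \in V \}$, for $V$ a neighbourhood of $1$. The action of $G$ on itself by left translations extends to $\widehat{G}$. If $Y$ is a $G$-flow then, by compactness, the orbit maps $g \mapsto gy$ ($y \in Y$) are uniformly equicontinuous. Hence, they extend to a uniformly equicontinuous family of maps $\widehat{G} \rightarrow Y : c \mapsto cy$. By density,
\begin{equation}
(gc)y = g(cy) \quad \textrm{and} \quad \psi(cy) = c \psi(y)
\label{equ:Extension}
\end{equation}
for all $g \in G$, $c \in \widehat{G}$, $y \in Y$ and all continuous equivariant maps $\psi : Y \rightarrow Y$.

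Fix a free ultrafilter $\omega$ on $\mathbb{N}$. For a function of integers $m_0 < m_1 < \dots < m_n$ with values in a compact space, we abbreviate
$$\lim_{m} = \lim_{m_0 \rightarrow \omega} \, \lim_{m_1 \rightarrow \omega} \cdots \lim_{m_n \rightarrow \omega}.$$
This is itself a limit along an ultrafilter on the set of increasing tuples.

\begin{df}
We say that $G$ \emph{admits averages} if there are a $G$-invariant set $C \subseteq \widehat{G}$ and a bounded $G$-invariant metric $d$ on $C$, with $(C,d) \rightarrow \widehat{G}$ uniformly continuous, such that the following holds. For every $\epsilon > 0$, there exist $n \geq 2$ and maps
$$b_{m_1, \dots, m_n} : G^n \rightarrow C \qquad (m_1 < \dots < m_n)$$
such that for all $g, g_0, \dots, g_n \in G$,
\begin{equation}
b_{m_1, \dots, m_n}(g g_1, \dots, g g_n) = g \, b_{m_1, \dots, m_n}(g_1, \dots, g_n)
\label{equ:Equivariance}
\end{equation}
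and
\begin{equation}
\lim_m d \big( b_{m_0, \dots, m_{n-1}}(g_0, \dots, g_{n-1}), \, b_{m_1, \dots, m_n}(g_1, \dots, g_n) \big) < \epsilon.
\label{equ:Shift}
\end{equation}
\label{df:Averages}
\end{df}

Given such a group, a $G$-flow $Y$ and $\epsilon > 0$, let $R_{\epsilon}$ be the closure in $Y \times Y$ of
$$\{ (cy, c'y) : y \in Y, \ c, c' \in C, \ d(c,c') < \epsilon \}.$$

\begin{lem}
Suppose that $G$ admits averages, and let $Y$ be a $G$-flow.
\begin{enumerate}
\item Each $R_{\epsilon}$ is invariant under the diagonal action of $G$, and under $\psi \times \psi$ for every continuous equivariant map $\psi : Y \rightarrow Y$.
\item $\bigcap_{\epsilon > 0} R_{\epsilon}$ is contained in the diagonal.
\item For every $\epsilon > 0$ and every ultrafilter $p$ on the set $G$, there exists $y \in Y$ such that $(y, \lim_{h \rightarrow p} hy) \in R_{\epsilon}$.
\end{enumerate}
\label{lem:AlmostFixed}
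\end{lem}

\begin{proof}
Statement (1) follows from (\ref{equ:Extension}) and the invariance of $d$. By uniform equicontinuity, every closed entourage of $Y$ contains some $R_{\epsilon}$. This gives (2).

We now prove (3). Choose $n$ and the maps $b$ for $\epsilon$, and fix $y_0 \in Y$. For $h_1, \dots, h_n \in G$ and $m_0 < \dots < m_n$, set $g_0 = 1$, $g_i = h_1 \cdots h_i$ and
$$c = b_{m_0, \dots, m_{n-1}}(g_0, \dots, g_{n-1}), \qquad c' = b_{m_1, \dots, m_n}(g_1, \dots, g_n).$$
Define
$$(y, y') = \lim_{h_1 \rightarrow p} \cdots \lim_{h_n \rightarrow p} \, \lim_m \, (c y_0, c' y_0).$$
By (\ref{equ:Shift}), and since $R_{\epsilon}$ is closed, $(y,y') \in R_{\epsilon}$. By (\ref{equ:Equivariance}),
\begin{eqnarray*}
c & = & b_{m_0, \dots, m_{n-1}}(1, h_1, \dots, h_1 \cdots h_{n-1}), \\
c' & = & h_1 \, b_{m_1, \dots, m_n}(1, h_2, \dots, h_2 \cdots h_n).
\end{eqnarray*}
Thus $c$ does not depend on $h_n$ or $m_n$, and $c'$ does not depend on $m_0$. Moreover, $h_1^{-1} c'$ is obtained from $c$ by a renaming of the variables which preserves the order in which their limits are taken. Hence, for fixed $h_1$,
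$$\lim_{h_2 \rightarrow p} \cdots \lim_{h_n \rightarrow p} \, \lim_m \, c' y_0 = h_1 y.$$
So $y' = \lim_{h \rightarrow p} hy$.
\end{proof}

\begin{prop}
If $G$ admits averages, then every minimal $G$-flow is proximal.
\label{prop:Criterion}
\end{prop}

\begin{proof}
Let $X$ be a minimal $G$-flow, and let $E \subseteq X^X$ be its Ellis semigroup, i.e., the pointwise closure of the image of $G$. Let $I$ be a minimal left ideal of $E$. Then $I$ is a minimal $G$-flow, and right multiplication by any element of $I$ is a continuous equivariant map $I \rightarrow I$. Also, $I$ contains an idempotent $u$, and $uI$ is a group with identity $u$.

Let $q \in uI$, and choose an ultrafilter $p$ on $G$ which converges to $q$ in $E$. Then $\lim_{h \rightarrow p} hy = qy$ for all $y \in I$. Let $\epsilon > 0$. By Lemma \ref{lem:AlmostFixed}, applied to $Y = I$, there exists $y \in I$ with $(y, qy) \in R_{\epsilon}$.

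Being closed and $G$-invariant, $R_{\epsilon}$ is invariant under left multiplication by $E$. Since $uq = q = qu$, we get
$$(uy, \, q \, uy) \in R_{\epsilon}.$$
Multiplying on the right by the inverse of $uy$ in the group $uI$ gives $(u, q) \in R_{\epsilon}$. Since $\epsilon$ is arbitrary, $q = u$. Hence, $uI = \{ u \}$.

Now let $x, x' \in X$. The set $Ix$ is closed and invariant, so $x' = rx$ for some $r \in I$. Then $ux' = (ur)x = ux$. So the closure of the orbit of $(x,x')$ meets the diagonal.
\end{proof}

In the properly infinite case, our averages will be coisometries rather than unitaries. The next lemma, which is well known, shows that this is permitted. For a C*-algebra $\B$, we write $\Mult(\B)$ for its multiplier algebra, and we give $U(\Mult(\B))$ the strict topology.

\begin{lem}
Every isometry $v$ in a von Neumann algebra is a strong limit of unitaries of that algebra. If $\B$ is a stable C*-algebra and $v \in \Mult(\B)$ is an isometry, then there are unitaries $u_k \in \Mult(\B)$ with $\| (u_k - v) a \| \rightarrow 0$ for all $a \in \B$.
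\label{lem:Isometries}
\end{lem}

\begin{proof}
In a finite von Neumann algebra, isometries are unitaries. So we may assume that the algebra contains isometries $s_1, s_2, \dots$ with $\sum_m s_m s_m^* = 1$, where sums converge strongly or strictly, respectively.

For a projection $q$, set $q^{\infty} = \sum_m s_m q s_m^*$. Then $q \oplus q^{\infty} \sim q^{\infty}$, and hence $q \oplus 1 \sim 1$. Let $p_k = \sum_{m \leq k} s_m s_m^*$. Then $1 - p_k \sim 1$, and
$$1 - v p_k v^* = (1 - vv^*) + v(1-p_k)v^* \sim (1 - vv^*) \oplus 1 \sim 1.$$
Hence, there is a unitary $u_k$ with $u_k p_k = v p_k$. Since $p_k \rightarrow 1$, the result follows.
\end{proof}

If $\M \subseteq \BH$, then the right uniformity of $U(\M)$ is given by the pseudometrics $\| (g^* - h^*) \xi \|$, $\xi \in \h$. That of $U(\Mult(\B))$ is given by $\| (g^* - h^*) a \|$, $a \in \B$. So in both cases, Lemma \ref{lem:Isometries} identifies the coisometries with elements of $\widehat{G}$, on which $G$ acts by left multiplication.

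For type $II_1$ factors, we use the following theorem of Popa \cite{Popa}: if $\N$ is a $II_1$ factor with separable predual, then the tracial ultrapower $\N^{\omega}$ contains a Haar unitary which is free from $\N$.

\begin{lem}
There is a sequence $\eta_n \rightarrow 0$ with the following property. Let $(\N, \tau)$ be a $II_1$ factor with separable predual, and let $n \geq 2$.

Then there are maps $b_{m_1, \dots, m_n} : U(\N)^n \rightarrow U(\N)$ which satisfy (\ref{equ:Equivariance}) and
$$\lim_m \| b_{m_0, \dots, m_{n-1}}(g_0, \dots, g_{n-1}) - b_{m_1, \dots, m_n}(g_1, \dots, g_n) \|_2 \leq \eta_n$$
for all $g_0, \dots, g_n \in U(\N)$.
\label{lem:FiniteFactor}
\end{lem}

\begin{proof}
Let $w_m \in U(\N)$ be a sequence which represents a Haar unitary $w \in \N^{\omega}$ free from $\N$. For each $a \in \N$, choose a unitary $\nu(a) \in \N$ with $a = \nu(a) |a|$. Define
$$b_{m_1, \dots, m_n}(g_1, \dots, g_n) = g_1 \, \nu \Big( \frac{1}{\sqrt{n}} \sum_{i=1}^n g_1^* g_i w_{m_i} \Big).$$
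Then (\ref{equ:Equivariance}) holds.

Fix $g_0, \dots, g_n$, and set
$$x = \frac{1}{\sqrt{n}} \sum_{i=0}^{n-1} g_i w_{m_i}, \qquad x' = \frac{1}{\sqrt{n}} \sum_{i=1}^{n} g_i w_{m_i}.$$
The two unitaries $v, v'$ that we must compare satisfy $x = v|x|$ and $x' = v'|x'|$. Also, $\| x - x' \|_2 \leq 2/\sqrt{n}$. The absolute value is $1$-Lipschitz for the $2$-norm on self-adjoint elements. Applying this to the self-adjoint off-diagonal $2 \times 2$ matrices built from $x$ and $x'$, we get $\| \, |x| - |x'| \, \|_2 \leq \sqrt{2} \, \| x - x' \|_2$. Since
$$(v - v')|x| = (x - x') + v'(|x'| - |x|),$$
we have $\| (v - v')|x| \, \|_2 \leq 6/\sqrt{n}$.

For $\delta > 0$, let $f_{\delta} : [0, \infty) \rightarrow [0,1]$ be continuous, equal to $1$ on $[0, \delta]$ and equal to $0$ on $[2\delta, \infty)$. Cutting the spectrum of $|x|$ at $\delta$, we obtain
\begin{equation}
\| v - v' \|_2 \leq \frac{6}{\delta \sqrt{n}} + 2 \, \tau(f_{\delta}(|x|))^{1/2}.
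\label{equ:Polar}
\end{equation}

For every $g \in U(\N)$, the element $gw$ is again a Haar unitary free from $\N$. Hence, taking the innermost limit first and using induction, the joint *-moments of $g_0 w_{m_0}, \dots, g_{n-1} w_{m_{n-1}}$ converge under $\lim_m$ to those of free Haar unitaries $\lambda_1, \dots, \lambda_n$. Since $\| x \| \leq \sqrt{n}$,
$$\lim_m \tau(f_{\delta}(|x|)) = \tau \Big( f_{\delta} \Big( \Big| \frac{\lambda_1 + \dots + \lambda_n}{\sqrt{n}} \Big| \Big) \Big).$$
Call the right hand side $a_{n, \delta}$. It depends neither on $\N$ nor on the $g_i$.

By the free central limit theorem \cite{VDN}, $(\lambda_1 + \dots + \lambda_n)/\sqrt{n}$ converges in *-moments to a circular element. The absolute value of the latter has density $\frac{1}{\pi}\sqrt{4 - t^2}$ on $[0,2]$. Hence, $\lim_n a_{n, \delta} \leq 4 \delta / \pi$. By (\ref{equ:Polar}), we may take
$$\eta_n = \inf_{\delta > 0} \Big( \frac{6}{\delta \sqrt{n}} + 2 \, a_{n, \delta}^{1/2} \Big).$$
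\end{proof}

\begin{prop}
Let $\M$ be a von Neumann algebra with separable predual and with no finite dimensional summand, and let $\B$ be a stable C*-algebra.

Then $U(\M)$ and $U(\Mult(\B))$ admit averages.
\label{prop:UnitaryAverages}
\end{prop}

\begin{proof}
Write
$$\M = \M_{\infty} \oplus \M_1 \oplus \prod_k \N_k,$$
where $\M_{\infty} = z\M$ is properly infinite, $\M_1$ is finite with diffuse centre, and the $\N_k$ are at most countably many $II_1$ factors. (Some summands may be absent.) Fix a faithful normal tracial state on $(1-z)\M$. Let $C$ be the set of coisometries of $\M$, and let
$$d(c,c') = \| (c - c')z \| + \| (c - c')(1-z) \|_2.$$
This metric is bounded and invariant under left multiplication by unitaries. The inclusion of $(C,d)$ in the completion is uniformly continuous, since on bounded sets the $2$-norm gives the strong* topology. We define the maps $b$ on each summand separately.

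On $\M_{\infty}$, choose isometries $s_m$ with pairwise orthogonal ranges, and set
$$b_{m_1, \dots, m_n}(g_1, \dots, g_n) = \frac{1}{\sqrt{n}} \sum_{i=1}^n g_i s_{m_i}^*.$$
This is a coisometry, since the $m_i$ are distinct. The two terms in (\ref{equ:Shift}) differ by at most $2/\sqrt{n}$ in norm.

On $\M_1$, identify the centre, with its normalized trace, with $L^{\infty}([0,1]^{\mathbb{N}})$. Let $t_m$ be the coordinate functions. Set
$$b_{m_1, \dots, m_n}(g_1, \dots, g_n) = \sum_{i=1}^n g_i e_i,$$
where $e_i$ is the indicator of the event that $t_{m_i}$ is the largest of $t_{m_1}, \dots, t_{m_n}$. This is a unitary. The two terms in (\ref{equ:Shift}) agree unless the largest of $t_{m_0}, \dots, t_{m_n}$ is the first or the last. Hence, they differ by at most $2 \sqrt{2/(n+1)}$ in $2$-norm.

On each $\N_k$, use the maps from Lemma \ref{lem:FiniteFactor}. The square of the $2$-norm on $\prod_k \N_k$ is a weighted sum of the squares of the normalized $2$-norms, with total weight at most one. This sum converges uniformly on bounded sets, so it commutes with $\lim_m$. Hence, this summand contributes at most $\eta_n$.

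Thus (\ref{equ:Equivariance}) holds, and so does (\ref{equ:Shift}) once $n$ is large.

For $\Mult(\B)$, take the coisometries with the norm metric, and use the formula given for $\M_{\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IntroProximal}]
By Propositions \ref{prop:Criterion} and \ref{prop:UnitaryAverages}, every minimal flow of $U(\M_0)$ is proximal. Hence, its universal minimal flow is $\Pi = \Pi(U(\M_0))$.

The group $U(\M_f)$ is compact, so $U(\M_f) \times \Pi$ is a minimal flow of $U(\M) = U(\M_f) \times U(\M_0)$. Let $X$ be any $U(\M)$-flow. There is a continuous $U(\M_0)$-equivariant map $\psi : \Pi \rightarrow X$, and then $(k, y) \mapsto k \psi(y)$ is a continuous $U(\M)$-equivariant map from $U(\M_f) \times \Pi$ to $X$. This proves universality.
\end{proof}

The same two propositions also give:

\begin{cor}
If $\B$ is a stable C*-algebra, then every minimal flow of $U(\Mult(\B))$ is proximal.
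\end{cor}

\section{Metrizability}

A closed subgroup $S$ of a topological group $G$ is called \emph{coprecompact} if for every neighbourhood $V$ of $1$, there is a finite set $F \subseteq G$ with $G = VFS$. By \cite{BMT} and \cite{MNT}, a Polish group with metrizable universal minimal flow has a closed coprecompact subgroup which is extremely amenable. In this section, we show that away from type I, unitary groups have no proper closed coprecompact subgroups at all.

We need two further results. Firstly, a von Neumann algebra with separable predual and no type I summand has a faithful normal state with diffuse centralizer (\cite{HaagerupStormer} Theorem 11.1). Secondly, the unitary group of $L^{\infty}[0,1]$ is extremely amenable. The latter is due to Glasner \cite{Glasner98} and, independently, to Furstenberg and Weiss.

\begin{prop}
Let $\M$ be a von Neumann algebra with separable predual and no type I summand. Let $S$ be a closed coprecompact subgroup of $G = U(\M)$.

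Then $S = G$.
\label{prop:Coprecompact}
\end{prop}

\begin{proof}
Unitaries with finite spectrum are dense in $G$, so it suffices to show that $S$ contains each such unitary $u$. Let $e_1, \dots, e_k$ be the spectral projections of the eigenvalues of $u$. Choose a faithful normal state $\varphi_j$ on $e_j \M e_j$ whose centralizer contains a unital diffuse abelian von Neumann algebra $\A_j$. Set
$$\varphi(x) = \frac{1}{k} \sum_{j=1}^k \varphi_j(e_j x e_j), \qquad \A = \bigoplus_{j=1}^k \A_j.$$
Then $\varphi$ is a faithful normal state on $\M$, the algebra $\A \cong L^{\infty}[0,1]$ lies in its centralizer, and $u \in \A$.

The formula
$$D(g,h) = \varphi \big( (g-h)(g-h)^* \big)^{1/2}$$
defines a compatible right invariant metric on $G$. It is also invariant under left multiplication by $U(\A)$. The induced metric on $G/S$ is totally bounded, since $S$ is coprecompact. Hence, $U(\A)$ acts continuously and isometrically on the compact completion of $G/S$.

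Let $o$ be the coset $S$. The closure of $U(\A) o$ contains a point $y$ fixed by $U(\A)$. All points of $U(\A) o$ are at the same distance from $y$, and this distance must be zero. Hence, $o = y$ is fixed, and so $u \in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IntroMetrizable}]
If $\M$ is injective then, by \cite{GP} Theorem 3.3, the Polish group $U(\M)$ is the product of a compact group and an extremely amenable group. Its universal minimal flow is this compact group, which is metrizable.

Conversely, suppose that the universal minimal flow of $U(\M)$ is metrizable. Write $\M = \M_I \oplus \M_c$, where $\M_I$ is of type I and $\M_c$ has no type I summand. The universal minimal flow of $U(\M_c)$ is a continuous image of that of $U(\M)$, so it is metrizable too. Hence, $U(\M_c)$ has a closed coprecompact extremely amenable subgroup. By Proposition \ref{prop:Coprecompact}, $U(\M_c)$ is itself extremely amenable. So $\M_c$ is injective by \cite{delaHarpe}, and therefore so is $\M$.
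\end{proof}

\section{Generic points}

A flow $X$ is \emph{strongly proximal} if the closure of every orbit of probability measures on $X$ contains a point mass. The \emph{Furstenberg boundary} of $G$ is its universal minimal strongly proximal flow. It admits a continuous equivariant map into every compact convex set on which $G$ acts continuously and affinely (\cite{GlasnerBook} Chapter III). We will test for nonmeagre orbits on one such convex set.

The first step is to find a noninjective finite subalgebra which approximately centralizes a fixed state. We use the structure theory of type III factors (\cite{Connes73}, \cite{Takesaki} Chapter XII), and the fact that a crossed product of an injective algebra by $\mathbb{Z}$ or $\mathbb{R}$ is injective \cite{Connes76}. We also use the theorem of Connes and St{\o}rmer \cite{ConnesStormer}: on a type $III_1$ factor with separable predual, the unitary orbit of any normal state is norm dense in the set of normal states.

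\begin{lem}
Let $\cP$ be a noninjective factor with separable predual.

Then there exist a unital von Neumann subalgebra $\N \subseteq \cP$ with no injective summand, a faithful normal tracial state $\tau$ on $\N$, a faithful normal state $\varphi$ on $\cP$ and a net $\{ w_{\lambda} \}$ of unitaries in $\cP$, such that the states $\varphi_{\lambda} = \varphi \circ \Ad w_{\lambda}$ satisfy
$$\varphi_{\lambda}(a) \rightarrow \tau(a) \quad \textrm{and} \quad \| \varphi_{\lambda} \circ \Ad v - \varphi_{\lambda} \| \rightarrow 0$$
for all $a \in \N$ and $v \in U(\N)$.
\label{lem:Centralizer}
\end{lem}

\begin{proof}
Case 1: $\cP$ is not of type $III_1$.

Then $\cP = \cP_0$ or $\cP = \cP_0 \rtimes \mathbb{Z}$, where $\cP_0$ has a faithful normal semifinite trace $\operatorname{Tr}$. Let $E : \cP \rightarrow \cP_0$ be the canonical faithful normal conditional expectation. The unit of the largest injective summand of $\cP_0$ is fixed by all automorphisms of $\cP_0$, so it is central in $\cP$. It cannot be $1$, since $\cP$ is not injective. Hence, $\cP_0$ has no injective summand, and neither do its corners.

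Write $1 = \sum_j e_j$ with projections $e_j \in \cP_0$ of finite trace, and choose $c_j > 0$ with $\sum_j c_j \operatorname{Tr}(e_j) = 1$. Set $\N = \prod_j e_j \cP_0 e_j$ and
$$\varphi(x) = \sum_j c_j \operatorname{Tr}(e_j E(x) e_j).$$
Then $\N$ lies in the centralizer of $\varphi$. Take $\tau = \varphi|_{\N}$ and $w_{\lambda} = 1$.

Case 2: $\cP$ is of type $III_1$.

Then $\cP = \cP_0 \rtimes \mathbb{R}$, where $\cP_0$ is a noninjective $II_{\infty}$ factor. Averaging the dual action with an invariant mean gives a (nonnormal) conditional expectation $E : \cP \rightarrow \cP_0$. Let $e \in \cP_0$ be a nonzero finite projection. Since $e \cP e \cong \cP$, it suffices to prove the lemma for $e \cP e$.

Let $\N = e \cP_0 e$, with its tracial state $\tau$. The state $\tau \circ E$ on $e \cP e$ is invariant under $\Ad v$ for all $v \in U(\N)$. By Day's convexity argument, it is the weak* limit of a net of normal states $\psi_{\lambda}$ with $\| \psi_{\lambda} \circ \Ad v - \psi_{\lambda} \| \rightarrow 0$ for all $v \in U(\N)$. Let $\varphi$ be any faithful normal state on $e \cP e$. By the Connes--St{\o}rmer theorem, after passing to a subnet, there are unitaries $w_{\lambda}$ with $\| \varphi \circ \Ad w_{\lambda} - \psi_{\lambda} \| \rightarrow 0$.
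\end{proof}

Let $\M \subseteq \BH$ be in standard form, with modular conjugation $J$, and let $\cP = \M' = J \M J$. Let $K$ be the set of unital completely positive maps $\theta : \BH \rightarrow \BH$ which restrict to the identity on $\cP$. Such maps are $\cP$-bimodular. With the point-weak* topology, $K$ is a nonempty compact convex set, on which $U(\M)$ acts continuously and affinely by
$$g \theta = \Ad g \circ \theta.$$

Recall that in a standard form, each normal positive functional $\rho$ is implemented by a unique vector $\rho^{1/2}$ in the positive cone. Any two vectors in the cone have nonnegative inner product, and
\begin{equation}
\| \rho^{1/2} - \sigma^{1/2} \|^2 \leq \| \rho - \sigma \|
\label{equ:PowersStormer}
\end{equation}
(see \cite{Takesaki} Chapter IX). The last part of the next proof is the convexity argument familiar from Popa's intertwining techniques (cf.\ \cite{OzawaPopa}).

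\begin{prop}
Let $\M$ be a noninjective factor with separable predual.

Then there is a neighbourhood $V$ of $1$ in $U(\M)$ such that for every $\theta \in K$ and every finite set $F \subseteq U(\M)$,
$$U(\M) \theta \not\subseteq F \, \overline{V \theta}.$$
\label{prop:NoFiniteCover}
\end{prop}

\begin{proof}
The factor $\cP$ is not injective. Choose $\N$, $\tau$, $\varphi$ and $\{ w_{\lambda} \}$ as in Lemma \ref{lem:Centralizer}, and let $\xi = \varphi^{1/2} \in \h$. This vector is cyclic for $\cP$. Set $\epsilon = 1/28$ and
$$V = \{ g \in U(\M) : \| g^* \xi - \xi \| < \epsilon \}.$$
Suppose, for contradiction, that $U(\M) \theta \subseteq F \, \overline{V \theta}$, with $F$ finite.

For $\eta \in \h$, define a positive functional on $\BH$ by $\Omega_{\eta}(T) = \langle \theta(T) \eta, \eta \rangle$. Then
$$\| \Omega_{\eta} - \Omega_{\eta'} \| \leq \| \eta - \eta' \| ( \| \eta \| + \| \eta' \| ),$$
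and $\Omega_{a \eta}(T) = \Omega_{\eta}(a^* T a)$ for $a \in \cP$. Also, $\Omega_{\xi}$ restricts to $\varphi$ on $\cP$.

For every $\theta' \in \overline{V \theta}$, the state $\langle \theta'(\cdot) \xi, \xi \rangle$ is within $2 \epsilon$ of $\Omega_{\xi}$, since this is a closed condition which holds on $V \theta$. Given $u \in U(\M)$, there exists $f \in F$ with $f^* u^* \theta \in \overline{V \theta}$, and hence with
\begin{equation}
\| \Omega_{u f \xi} - \Omega_{\xi} \| \leq 2 \epsilon.
\label{equ:Return}
\end{equation}

For each $f \in F$, choose $a_f \in \cP$ with $\| a_f \xi - f \xi \| < \epsilon$. Set $L = 1 + \max_f \| a_f \|$. Call a unitary $v \in \cP$ \emph{almost central} if $\| \varphi \circ \Ad v - \varphi \| \leq (\epsilon / L)^2$. For such a $v$, put $u = J v^* J \in U(\M)$. By (\ref{equ:PowersStormer}),
$$\| v \xi - u \xi \| = \| v J v J \xi - \xi \| \leq \epsilon / L.$$
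Choose $f$ as in (\ref{equ:Return}). Since $u$ commutes with $a_f$, we have $\| u f \xi - a_f v \xi \| \leq 2 \epsilon$. Hence,
\begin{equation}
\| \Omega_{a_f v \xi} - \Omega_{\xi} \| \leq 2 \epsilon (2 + 2 \epsilon) + 2 \epsilon \leq 1/4.
\label{equ:Close}
\end{equation}

We next turn (\ref{equ:Close}) into a lower bound for an inner product. Let $\Q = \BH^{**}$ act in standard form on $L^2(\Q)$, which we view as a $\Q$-bimodule. Functionals on $\BH$ are identified with normal functionals on $\Q$. Let $\zeta = \Omega_{\xi}^{1/2} \in L^2(\Q)$, let $\sigma_f$ be the functional implemented by $a_f^* \zeta$, and set $\gamma = \sum_{f \in F} \sigma_f^{1/2}$. We claim that
\begin{equation}
\langle v \zeta v^*, \gamma \rangle \geq \frac{1}{4 L^2}
\label{equ:Overlap}
\end{equation}
for every almost central $v \in U(\cP)$.

Let $f$ be as in (\ref{equ:Close}). The vector $a_f v \zeta$ implements $\Omega_{a_f v \xi}$. So there is a partial isometry $y \in \Q'$ with $y a_f v \zeta = \Omega_{a_f v \xi}^{1/2}$. By (\ref{equ:PowersStormer}) and (\ref{equ:Close}), this vector is within $1/2$ of the unit vector $\zeta$. Hence,
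$$| \langle y v \zeta, a_f^* \zeta \rangle | \geq 1/2.$$
Let $\rho$ be the state implemented by $v \zeta$, so that $\rho^{1/2} = v \zeta v^*$. Set $t = \langle \rho^{1/2}, \sigma_f^{1/2} \rangle$, and let $e \in \Q$ be the support of the positive part of $\rho - \sigma_f$. By (\ref{equ:PowersStormer}),
$$\rho(1-e) + \sigma_f(e) = \frac{1}{2} \big( \rho(1) + \sigma_f(1) - \| \rho - \sigma_f \| \big) \leq t.$$
Since $e$ commutes with $y$,
$$\frac{1}{2} \leq \| (1-e) v \zeta \| \, \| a_f^* \zeta \| + \| e a_f^* \zeta \| \leq L \sqrt{t}.$$
As $\langle v \zeta v^*, \gamma \rangle \geq t$, this proves (\ref{equ:Overlap}).

For each $v \in U(\N)$, the unitaries $w_{\lambda} v w_{\lambda}^*$ are eventually almost central. Form the Hilbert space ultrapower of $L^2(\Q)$ along an ultrafilter which contains the tails of the index set. It carries commuting left and right actions of the C*-algebra $\BH$. Let $\widetilde{\zeta}$ and $\widetilde{\gamma}$ be the vectors represented by the nets $w_{\lambda}^* \zeta w_{\lambda}$ and $w_{\lambda}^* \gamma w_{\lambda}$. Then for all $v \in U(\N)$ and $a \in \N$,
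$$\langle v \widetilde{\zeta} v^*, \widetilde{\gamma} \rangle \geq \frac{1}{4L^2} \quad \textrm{and} \quad \| a v \widetilde{\zeta} v^* \|^2 = \lim_{\lambda} \varphi_{\lambda}(v^* a^* a v) = \tau(a^* a).$$
Let $\zeta_0$ be the element of least norm in the closed convex hull of $\{ v \widetilde{\zeta} v^* : v \in U(\N) \}$. Then $\zeta_0 \neq 0$, and $v \zeta_0 = \zeta_0 v$ for all $v \in U(\N)$. Also, $\| a \zeta_0 \|^2 \leq \tau(a^* a)$ for all $a \in \N$.

Hence, $\chi(T) = \langle T \zeta_0, \zeta_0 \rangle$ is a nonzero positive $\N$-central functional on $\BH$, whose restriction to $\N$ is a normal trace. Let $z \neq 0$ be the support of this trace, a central projection of $\N$. Then $\chi$ is a hypertrace for $\N z$ which is faithful and normal on $\N z$, and so $\N z$ is injective \cite{Connes76}. This contradicts the choice of $\N$.
\end{proof}

\begin{cor}
Let $\M$ be a noninjective factor with separable predual, let $G$ be a Polish group, and let $\pi : G \rightarrow U(\M)$ be a continuous homomorphism with dense range.

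Then all orbits in the universal minimal flow of $G$, and in the Furstenberg boundary of $G$, are meagre.
\label{cor:Meagre}
\end{cor}

\begin{proof}
Let $X$ be either of the two flows, and let $G$ act on $K$ through $\pi$. There is a continuous equivariant map $\psi : X \rightarrow K$. Let $V$ be as in Proposition \ref{prop:NoFiniteCover}, and set $W = \pi^{-1}(V)$.

Suppose that the orbit of $x \in X$ is not meagre. Since countably many left translates of $W$ cover $G$, the set $\overline{Wx}$ has nonempty interior. By minimality and compactness, $X = F \, \overline{Wx}$ for a finite set $F \subseteq G$. Let $\theta = \psi(x)$. Then the closed set $\pi(F) \, \overline{V \theta}$ contains $\pi(G) \theta$, and hence it contains $U(\M) \theta$. This contradicts Proposition \ref{prop:NoFiniteCover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IntroGeneric}]
If $\M$ is injective, then $U(\M)$ is compact or extremely amenable \cite{GP}, and both flows consist of a single orbit. Hence, (1) implies (2) and (3). Both converses follow from Corollary \ref{cor:Meagre}, with $\pi$ the identity map.
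\end{proof}

We end with an application to multiplier algebras. Amenability properties of their unitary groups were related to nuclearity in \cite{KucerovskyNg}.

\begin{thm}
Let $\B$ be a separable stable C*-algebra which is not nuclear.

Then the universal minimal flow of $U(\Mult(\B))$ is proximal and nonmetrizable, and all of its orbits are meagre.
\end{thm}

\begin{proof}
Proximality was proved in Section 2. A separable C*-algebra is nuclear if all of its factor representations generate injective factors \cite{ChoiEffros}. Hence, $\B$ has a nondegenerate representation $\pi$ on a separable Hilbert space such that $\M = \pi(\B)''$ is a noninjective factor. The extension of $\pi$ to $\Mult(\B)$ gives a continuous homomorphism from the Polish group $U(\Mult(\B))$ to $U(\M)$. Its range is dense, by the Kaplansky density theorem. By Corollary \ref{cor:Meagre}, all orbits are meagre. Hence, by \cite{BMT}, the flow is not metrizable.
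\end{proof}

\end{document}
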